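\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\sgn}{\operatorname{sgn}}
\title{Most likely Delaunay triangulations are hard to approximate\\for every noise law without large atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For which noise laws is the most likely Delaunay triangulation hard to find, and how hard is it? De Castro proved NP-hardness at relative factor \(2^{-n^{1-\epsilon}}\) for laws with elliptical symmetry, bounded projection densities and a finite logarithmic moment. We remove all three hypotheses. Hardness holds for every fixed law whose atoms have mass below an absolute constant, and in particular for every density. Under the gap exponential time hypothesis, even the factor \(2^{-n/(\log n)^{1+\epsilon}}\) is out of reach. For Gaussian noise this exponent is optimal up to its logarithmic term, because a single random draw achieves the factor \(2^{-O(n)}\). The same guarantee holds for every density that is \(O((1+\|z\|)^{-2-\epsilon})\). For one such density, the factor \(2^{-cn}\) is NP-hard.
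\end{abstract}

\section{Introduction}

Fix a Borel probability law \(\nu\) on \(\R^2\). Given rational centres \(\mu_1,\ldots,\mu_n\), consider the sites \(X_i=\mu_i+Z_i\), where the displacements \(Z_i\) are independent with law \(\nu\). The \emph{type} \(\DT(X)\) is the list of label triples of the Delaunay triangles. Write \(p(T)\) for the probability of a type \(T\) and \(p_*\) for the largest such probability. A type achieves \emph{factor} \(c\) if \(p(T)\ge cp_*\). Centres are \emph{generic} if no three are collinear and no four are cocircular.

When \(\nu\) has a density, the type is defined almost surely. For other laws, any measurable rule may choose among several Delaunay triangulations, and our results hold for every rule. A realization has no type if two sites coincide or all sites are collinear.

De Castro~\cite[Theorems 4, 10 and 21]{castro} proved that the factor \(2^{-n^{1-\epsilon}}\) is NP-hard when \(\nu\) is an invertible linear image of a rotation-invariant law with a bounded projection density and a finite positive moment of \(\log(1+\|Z\|)\). He left open the laws with heavier tails and those without elliptical symmetry, and asked which laws make the problem hard.

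We show that it suffices for \(\nu\) to have no large atom (Theorem~\ref{thm:main}). This covers every law that keeps the sites almost surely distinct for all choices of centres. Some restriction on atoms is needed, since a point mass gives the ordinary Delaunay problem. The reduction is deterministic and makes one query on generic centres.

How small can the factor be? Under the exponential time hypothesis (ETH), the same reduction excludes \(2^{-n/(\log n)^{2+\epsilon}}\). Under its gap version (Gap-ETH), it excludes \(2^{-n/(\log n)^{1+\epsilon}}\). Both bounds are new for Gaussian noise as well. In the other direction, \(p_*\) can be factorially small~\cite[Proposition 2]{castro}, yet one random draw achieves the factor \(2^{-O(n)}\) for Gaussian, Cauchy and many other laws (Theorem~\ref{thm:sample}). For that class of laws as a whole, the linear exponent cannot be improved (Theorem~\ref{thm:linear}).

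Two difficulties arise for a general law. First, polynomially many bits may only reduce the error in each diagonal test to a small constant, and such errors could accumulate over the instance. We make them cancel along chains of alternating signs. Second, many sites may escape from any disk whose radius has polynomial bit length. We show that a type nearly determines which sites escaped, so that escapes cost almost the same factor for all competitive types.

Our starting point is the construction in~\cite{castro}. From it we take quadrilaterals on tangent circles, the use of two close sites to control a test, the scoring of independent sets by phases and fields, and the observation that one displaced site damages few cells. Incircle tests were linearized by Khanimov and Sharir~\cite{khanimov}, and amplification by copies goes back to Suri, Verbeek and Y{\i}ld{\i}z~\cite{suri}. Pichler et al.~\cite{pichler} used long alternating chains to encode independent sets in atomic arrays, where the unwanted interactions are known and can be compensated. Ours are unknown, and we control them with the cluster expansion of Koteck\'y and Preiss~\cite{kp}. The counting lemma behind Theorem~\ref{thm:sample} is a combinatorial counterpart of preprocessing algorithms for imprecise points~\cite{ls,blmm,devillers}. It combines the nearest-neighbour hints of~\cite{devillers} with Kirkpatrick's hierarchy~\cite{kirkpatrick}. Ailon et al.~\cite{ailon} studied the entropy of Delaunay triangulations of independent sites.

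\section{Encoding an independent set in alternating chains}\label{sec:cells}

\begin{theorem}\label{thm:main}
There is an absolute constant \(\eta>0\) with the following property. Fix \(0<\epsilon<1\) and a law \(\nu\) with \(\nu(\{z\})\le\eta\) for every \(z\in\R^2\). For inputs consisting of \(n\) rational generic centres:
\begin{enumerate}
\item[(a)] achieving the factor \(2^{-n^{1-\epsilon}}\) is NP-hard;
\item[(b)] under ETH, no polynomial-time algorithm achieves \(2^{-n/(\log n)^{2+\epsilon}}\);
\item[(c)] under Gap-ETH, no polynomial-time algorithm achieves \(2^{-n/(\log n)^{1+\epsilon}}\).
\end{enumerate}
Each reduction is deterministic, makes one query, and depends on \(\nu\) only through finitely many rational constants.
\end{theorem}

The proof ends in Section~\ref{sec:transfer}. It starts from a graph \(G\) with \(N\) vertices and edges in total, where \(N\) may be assumed large. Computing the independence number \(\alpha(G)\) is NP-hard, and ETH excludes time \(2^{o(N)}\)~\cite{ipz}. Gap-ETH~\cite{dinur,mr} asserts that a constant satisfiability gap for 3-CNF formulas with linearly many clauses requires exponential time. By the linear-size reductions of~\cite{py}, it excludes estimating \(\alpha(G)\) within \(o(N)\) in time \(2^{o(N)}\).

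We first move \(G\) to the triangular lattice. Encodings of this kind are known~\cite{bce,liu}; we recall one that has the diameter we need.

\begin{lemma}\label{lem:lattice}
One can compute in polynomial time an induced subgraph \(G'\) of the triangular lattice, lying within distance \(O(N)\) of the origin, together with \(\alpha(G')-\alpha(G)\).
\end{lemma}

\begin{proof}
Three operations raise \(\alpha\) by known constants: subdividing an edge twice, replacing a vertex by a three-vertex path whose ends share its edges, and replacing a crossing by the planar crossover gadget for vertex cover~\cite{gjs}. Reduce the degrees to three. Draw the result orthogonally in an \(O(N)\times O(N)\) grid, using one row per edge and one column per edge end. Replace the crossings and reduce the degrees inside the gadgets.

The drawing consists of finitely many kinds of bounded pieces. After magnification by a constant, we can trace it in the triangular lattice so that edges leave vertices at angles of \(120^\circ\), turn by \(60^\circ\), and stay apart elsewhere. Replacing two straight steps by three steps at angles \(60^\circ,0^\circ,-60^\circ\) changes the parity of a path and keeps it induced. We can therefore give every edge an even number of interior vertices.
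\end{proof}

Throughout, \(J>0\) is a small absolute constant, fixed in Section~\ref{sec:score}, and \(\eta=J^2\).

\subsection{A periodic network of cells}

Put \(L=100\lceil\log_2N\rceil\). For \((i,j)\in\Z^2\), the \emph{trunk} \((i,j)\) is the vertical segment from its \emph{foot} \(2L(i-j,i+j)\) to its \emph{head} \(2L(i-j,i+j+1)\). Two horizontal \emph{arms} lead from this head to the feet of the trunks \((i+1,j)\) and \((i,j+1)\). Centre a unit circle at every point of \(2\Z^2\) on these directed segments.

We modify each head and foot. Take local coordinates with the junction at the origin and its trunk on the negative vertical axis. For a small rational \(\phi>0\), replace the circle at the origin by two \emph{twins} of radius \(1-\phi\) centred at \((\pm\phi,0)\). Replace the circle at \((0,-2)\) by a \emph{stem} of radius \(r=(4+\phi)/(4-\phi)\) centred at \((0,r-3)\). Since
\[
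 \phi^2+(3-r)^2=(r+1-\phi)^2,
\]
the stem touches both twins, at two points that approach each other as \(\phi\to0\). The tangencies at \((\pm1,0)\) and \((0,-3)\) remain. Only twins have overlapping disks.

Direct each tangency, or \emph{contact}, along its segment. We write \(r\to q\) and call \(r\) a \emph{parent} of \(q\). The contact graph has maximum degree three and no triangles. A circle has one entry and one exit, except that a stem has two entries at a foot and two exits at a head.

Put a site at every contact. Beside each single entry or exit, put a \emph{private} site on the same circle. For a twin's contact with its stem, use the side away from the other twin. Every circle now carries a \emph{cell} of four sites, with a close pair at its exit and a close pair at its entry. Its closed disk contains no other site. For twins this holds because the sites of each lie on its own side of their bisector.

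Number the sites of a cell counterclockwise, with \(1,2\) at the exit and \(3,4\) at the entry. The exit pairs of distinct cells are disjoint. On a unit circle we place the private sites so that the contacts have numbers \(1\) and \(3\), with one exception below. All choices are invariant under translation.

For \(v=(i,j)\) with \(i+j\) even, group the trunks \((i,j)\) and \((i+1,j)\) with the arm between them. The cell at the midpoint of each remaining arm is a \emph{link}, and its entry contact may have number \(3\) or \(4\). The cell at the midpoint of trunk \(v\) is a \emph{field cell}. The other unit circles carry \emph{plain} cells.

Deleting the entry contacts of the links splits the contact graph into trees \(\mathcal T_v\), which are translates of one another. Two trees are joined, by exactly one contact, when their indices differ by \((\pm2,0)\) or \((\pm1,\pm1)\). The trees are thus the vertices of a triangular lattice. A \emph{block} consists of the trees of the vertices of \(G'\) and of their lattice neighbours, with all four sites of each cell. It has \(m=O(N^2L)\) cells and diameter \(O(NL)\).

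\subsection{Limiting tests with prescribed correlations}\label{sec:limit}

We first choose the axes. The atomless part of \(\nu\) charges only countably many lines, and only countably many lines join two atoms. In a suitable orthonormal frame, therefore, neither coordinate of \(Z\) has an atom above \(\eta\). For some \(\varsigma>0\), each coordinate then gives mass at most \(2\eta\) to every interval of length \(10\varsigma\). In a sufficiently close rational orthonormal frame,
\begin{equation}\label{eq:strip}
 \text{each coordinate gives mass at most \(3\eta\) to every interval of length \(8\varsigma\).}
\end{equation}
A rational rotation does not change the problem, so we build the network in this frame. For the analysis only, put \(Y_i=Z_i+\varsigma U_i\), with independent \(U_i\) uniform on the unit disk. The \(Y_i\) have a density.

As \(\phi\to0\) and the pairs shrink, the outward normals at the exit and entry of a cell \(q\) tend to coordinate directions \(e_q\) and \(e'_q\). For parameters \(t_q>0\) and \(\theta_q\), with \(\theta_q=0\) except at field cells, define
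\begin{gather*}
 D_q=\langle e_q,Y_1-Y_2\rangle,\qquad D'_q=\langle e'_q,Y_3-Y_4\rangle,\\
 \sigma_q=\sgn D_q,\qquad \lambda_q=\sgn(D_q+t_qD'_q+\theta_q).
\end{gather*}
The \(\sigma_q\) are independent fair signs. Put \(h_q=\E\lambda_q\), and \(\kappa_{rq}=\E[\sigma_r\lambda_q]\) for \(r\to q\). Differences of independent copies are symmetric, so \(h_q=0\) when \(\theta_q=0\).

\begin{lemma}\label{lem:limit}
The parameters can be chosen so that each field cell has any prescribed \(h_q\in[-7J,7J]\) and the following statements hold.
\begin{enumerate}
\item[(i)] \(|\kappa_{rq}|=J\) if \(q\) is a link, and \(23J\le|\kappa_{rq}|\le37J\) otherwise. The sign is negative when the shared site has number \(1\) in \(r\) and \(3\) in \(q\). It reverses when either number changes.
\item[(ii)] If \(q\) has two parents \(r,r'\), then \(\E[\sigma_r\sigma_{r'}\lambda_q]=0\).
\item[(iii)] \(\Prob(\lambda_q\ne\sigma_q)\le49J\), and \(\Prob(\lambda_q\ne\sigma_q,\ \lambda_r\ne\sigma_r)\le700J^{3/2}\) when \(r\to q\).
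\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Correlations.} Start with \(\theta_q=0\) and a shared site numbered \(1\) and \(3\). Let \(y,y',y''\) be the projections on \(e'_q=-e_r\) at that site, at its partner in \(q\), and at its partner in \(r\). With \(F(x)=\Prob(|D_q|<t_qx)\), symmetry of \(D_q\) gives
\[
 \kappa_{rq}=-\E\bigl[F(|y-y'|)\sgn(y-y')\sgn(y-y'')\bigr].
\]
Condition on the three values \(a<b<c\) and sum over their six assignments. The cases \(y=a\), \(y=b\) and \(y=c\) contribute, respectively,
\[
 F(b-a)+F(c-a),\qquad -F(b-a)-F(c-b),\qquad F(c-b)+F(c-a).
\]
Hence \(\kappa_{rq}=-\tfrac13\E F(c-a)\). Its magnitude is continuous in \(t_q\), with limits \(0\) and \(1/3\). Choose \(t_q\) to make it \(J\) at links and \(30J\) elsewhere. Then
\[
 \Prob(\lambda_q\ne\sigma_q)=\tfrac12\E F(|y-y'|)\le\tfrac12\E F(c-a)\le45J.
\]
Renumbering the shared site negates one factor in the formula for \(\kappa_{rq}\).

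At a field cell, choose \(\theta_q\) by continuity. This changes \(\lambda_q\) in one direction only, hence with probability \(|h_q|/2\). It changes \(\kappa_{rq}\) by at most \(7J\). This proves (i) and the first bound in (iii). For (ii), exchange the two parents' pairs of projections and also exchange \(Y_1,Y_2\). This negates \(\lambda_q\) and preserves \(\sigma_r\sigma_{r'}\).

\emph{Adjacent errors.} Put \(x=t_rD'_r+\theta_r\), so that \(\Prob(|D_r|\le|x|)=2\Prob(\lambda_r\ne\sigma_r)\le98J\). Conditioning on the sites of \(q\) fixes one of the two projections in \(D_r\), say at \(u\). The other projection and \(x\) remain independent with their original laws. For fixed \(x\), let \(p_1,p_2\) be the probabilities that this projection lies in \([u-|x|,u]\) and in \([u,u+|x|]\). Then \(p_1^2+p_2^2\le\Prob(|D_r|\le|x|\mid x)\). By Cauchy--Schwarz, the conditional probability of \(\lambda_r\ne\sigma_r\) is at most \(\E(p_1+p_2)\le\sqrt{2\cdot98J}=14\sqrt J\).
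\end{proof}

For a vector \(s\) of signs on the cells of a block, define
\[
 H_0(s)=\sum_q h_qs_q+\sum_{r\to q}\kappa_{rq}s_rs_q.
\]
A contact is \emph{frustrated} if its term is negative. Exactly two sign vectors \(\pm s^v\) on \(\mathcal T_v\) have no frustrated contact. Choose the \(s^v\) as translates, and say that \(\mathcal T_v\) has \emph{phase} \(z_v\) when it carries \(z_vs^v\). Both phases alternate along plain cells.

Number the entry of each link so that its contact contributes \(-Jz_uz_v\). Choose each field to contribute \(-5Jz_v\) for \(v\in G'\) and \(-7Jz_v\) otherwise. If all trees have phases and \(k\) neighbours of \(v\) are positive, changing \(z_v\) from \(-1\) to \(1\) raises \(H_0\) by
\begin{equation}\label{eq:switch}
 2J-4Jk\quad\text{for }v\in G',\qquad\text{at most }-2J\quad\text{for }v\notin G'.
\end{equation}

It remains to relate \(\lambda_q\) to a diagonal. For points \(P_1,\ldots,P_4\) in order on a circle, with outward normals \(n_i\), the differential of the incircle determinant is proportional to
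\[
 \sum_{i=1}^4(-1)^{i-1}\frac{\langle n_i,z_i\rangle}{\prod_{j\ne i}\|P_i-P_j\|}.
\]
Indeed, the coefficient of each radial displacement is the signed area of the opposite triangle, and that area is proportional to the product of its sides. Let \(g_q\) be the determinant, scaled so that \(\langle n_2,z_2\rangle\) has coefficient \(-1\).

Shrink \(\phi\) and all pairs with \(\|P_1-P_2\|/\|P_3-P_4\|\to t_q\). This is possible with rational sites, because every cell has a private site. Then \(dg_q(Y)\to D_q+t_qD'_q\). Replacing \(Y\) by \(Z\) changes this limit by at most \(4\varsigma\max(1,t_q)\). Apply \eqref{eq:strip} at a site whose coefficient has magnitude \(\max(1,t_q)\). It follows that we can fix rational shapes and rational \(\bar\theta_q\), zero except at field cells, such that
\begin{equation}\label{eq:shape}
 \Prob\bigl\{\sgn(dg_q(Z)+\bar\theta_q)\ne\lambda_q\bigr\}<4\eta,
\end{equation}
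where a zero counts as a mismatch. There are finitely many shapes and parameters, and they do not depend on \(G\).

\section{From sign probabilities to a score on the graph}\label{sec:score}

A \emph{test model} on a block is specified as follows. The displacements are independently conditioned on one common set of \(\nu\)-measure at least \(1-\eta\). Each cell has a sign \(\xi_q\in\{-1,1\}\) that is a function of its four displacements, with \(\Prob(\xi_q\ne\lambda_q)\le4\eta\) before conditioning. Translated cells with the same field use the same function. Put
\[
 \Pi(s)=\Prob(\xi=s),\qquad H(s)=\log\bigl(2^m\Pi(s)\bigr).
\]
Distances in this section refer to the contact graph, and implied constants do not depend on \(\nu\).

\subsection{A local expansion of the log probability}

\begin{lemma}\label{lem:expansion}
For every \(0<\varepsilon_0<1\) and all sufficiently small \(J\), every test model satisfies
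\[
 H(s)=H_0(s)+\sum_q\sum_{k\ge1}\psi_{q,k}(s),\qquad|\psi_{q,k}|\le\varepsilon_0J\,10^{-k}.
\]
The value \(\psi_{q,k}(s)\) depends only on the cells within distance \(2k\) of \(q\), their positions relative to \(q\), their fields and their signs.
\end{lemma}

We use the following theorem of Koteck\'y and Preiss~\cite{kp}. Consider finitely many \emph{polymers} with weights \(w\) and a symmetric reflexive incompatibility relation \(\nsim\). Let \(\Xi\) be the sum of \(\prod w(\gamma)\) over pairwise compatible families. Suppose that functions \(a,d\ge0\) satisfy
\begin{equation}\label{eq:kp}
 \sum_{\gamma'\nsim\gamma}|w(\gamma')|e^{a(\gamma')+d(\gamma')}\le a(\gamma)\quad\text{for all }\gamma.
\end{equation}
Then \(\Xi\ne0\) and \(\log\Xi=\sum_C\Phi(C)\), summed over the sets \(C\) of polymers that are connected under \(\nsim\). The term \(\Phi(C)\) depends only on the weights and the relation within \(C\), and \(\Phi(\{\gamma\})=\log(1+w(\gamma))\). Moreover,
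\begin{equation}\label{eq:kpbound}
 \sum_{C\nsim\gamma}|\Phi(C)|\exp\Bigl(\sum_{\gamma'\in C}d(\gamma')\Bigr)\le a(\gamma),
\end{equation}
where \(C\nsim\gamma\) means that some member of \(C\) is incompatible with \(\gamma\).

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
\emph{Polymers.} The \(\sigma_q\) remain independent and fair after conditioning. Expand
\[
 2^m\Pi(s)=\E\prod_q\bigl[(1+s_q\sigma_q)+s_q(\xi_q-\sigma_q)\bigr]
\]
according to the set \(\gamma\) of cells that contribute their second term. Let \(\partial\gamma\) be the set of parents of its cells that lie outside \(\gamma\). A factor \(1+s_r\sigma_r\) with \(r\notin\gamma\cup\partial\gamma\) is independent of the rest and has mean one. Thus \(\gamma\) contributes
\[
 w(\gamma)=\E\prod_{q\in\gamma}s_q(\xi_q-\sigma_q)\prod_{r\in\partial\gamma}(1+s_r\sigma_r).
\]
This weight factorizes over parts at distance greater than two, since they involve disjoint sites. A polymer is a nonempty set connected by steps of length at most two, and two polymers are incompatible if their distance is at most two. Then \(\Xi=2^m\Pi(s)\).

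\emph{Weights.} We have \(|w(\gamma)|\le8^{|\gamma|}\Prob(\xi_q\ne\sigma_q\text{ for all }q\in\gamma)\). By Lemma~\ref{lem:limit}(iii) and \(\eta=J^2\), this probability is at most \(50J\) for one cell and \(O(J^{3/2})\) for two. A set of \(k\ge3\) cells contains at least \(\max(2,k/4)\) pairwise nonadjacent ones, so its probability is at most \((50J)^{\max(2,k/4)}\). At most ten cells lie within distance two of a given cell, and at most \(81^k\) polymers of size \(k\) contain it.

Set \(M=2\cdot10^6/\varepsilon_0\), \(d(\gamma)=|\gamma|\log M\) and \(a(\gamma)=2\cdot10^4MJ|\gamma|\). For small \(J\), the left side of \eqref{eq:kp} is at most
\[
 10|\gamma|\bigl(400eMJ+O_M(J^{3/2})\bigr)\le a(\gamma).
\]

\emph{Collecting terms.} For \(k\ge2\), share each \(\Phi(C)\) with \(\sum_{\gamma\in C}|\gamma|=k\) equally among the cells of \(\bigcup C\). Let \(\psi_{q,k}\) be the total received by \(q\). It has the stated locality, and \eqref{eq:kpbound} bounds it by \(2\cdot10^4JM^{1-k}\le\varepsilon_0J10^{-k}\). For \(k=1\), Lemma~\ref{lem:limit}(ii) gives
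\[
 \log\bigl(1+w(\{q\})\bigr)=h_qs_q+\sum_{r\to q}\kappa_{rq}s_rs_q+O(J^2).
\]
Take \(\psi_{q,1}\) to be this remainder.
\end{proof}

A ball of radius \(2k\) has at most \(3\cdot4^k\) cells, so one sign flip changes \(H\) by \(O(J)\), which is below \(\log2\). Consequently, for every set \(Q\) of cells,
\begin{equation}\label{eq:forget}
 \Prob(\xi_q=s_q\text{ for all }q\notin Q)\le3^{|Q|}\Pi(s).
\end{equation}

\subsection{Why the errors cancel along the chains}

The terms \(\psi_{q,k}\) on one tree can total far more than \(J\). Along a straight chain, however, the two phases are translates of each other, so they collect almost the same total.

\begin{lemma}\label{lem:decode}
For a suitable absolute \(J\), a polynomial-time procedure assigns an independent set \(I(s)\) of \(G'\) to each sign vector \(s\), such that every test model satisfies
\[
 H(s)\le\max H-J\bigl(\alpha(G')-|I(s)|\bigr).
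\]
\end{lemma}

\begin{proof}
\emph{Changing one tree.} Suppose that \(s\) has \(f\ge0\) frustrated contacts inside \(\mathcal T_v\). Obtain \(s'\) by giving that tree either phase. Mark the cells of \(\mathcal T_v\) that are not plain, precede a link of the infinite network, or meet one of these frustrated contacts. There are \(O(f+1)\) marked cells.

Fix \(k\). Only \(O((f+1)4^k)\) cells lie within distance \(2k\) of a mark. For any other cell outside \(\mathcal T_v\), the term \(\psi_{q,k}\) is unchanged. The other cells inside \(\mathcal T_v\) form \(O(f+1)\) straight runs. Around such a cell, both \(s\) and \(s'\) alternate on a row of \(4k+1\) translated plain cells. Along a run, \(\psi_{q,k}\) is therefore one fixed function of the sign at \(q\), for both vectors. Any two consecutive cells contribute the same sum under \(s\) and \(s'\), and at most one cell per run is left over. Hence
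\begin{equation}\label{eq:cancel}
 \sum_k\Bigl|\sum_q\bigl(\psi_{q,k}(s')-\psi_{q,k}(s)\bigr)\Bigr|\le C_0\varepsilon_0(f+1)J\le\frac{(f+1)J}4.
\end{equation}
Here \(C_0\ge1\) is absolute. We now fix \(\varepsilon_0=1/(4C_0)\), and then \(J\).

\emph{Decoding.} Give phase \(-1\) to each tree with \(f\ge1\), one tree at a time. Its contacts gain at least \(46Jf\) in \(H_0\), while its six external contacts and its field lose at most \(12J+14J\). By \eqref{eq:cancel}, \(H\) increases. Next, repeatedly change a positive phase to \(-1\) if its vertex lies outside \(G'\) or has a positive neighbour. By \eqref{eq:switch} and \eqref{eq:cancel}, \(H\) increases again. The remaining positive vertices form \(I(s)\).

\emph{All vertices have the same reward.} Obtain \(H'\) from \(H\) by dropping the terms with \(k>L/20\). Then \(|H-H'|\le mJN^{-5}\le J/4\). Consider switching \(v\in G'\) to phase \(1\) while its six neighbours have phase \(-1\). The change in \(H'\) depends only on cells within distance \(L/5\) of \(\mathcal T_v\). Outside the tree, these lie on six half-arms, which contain no field cell. The change is therefore one number \(g\), the same for every \(v\) and every choice of the other phases. By \eqref{eq:switch} and \eqref{eq:cancel}, \(g\ge7J/4\).

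Thus \(H'\) equals a constant plus \(g|I|\) on the sign vector of an independent set \(I\). If \(I\) falls short of the maximum by \(k\ge1\) vertices, its value of \(H\) falls short by at least \(gk-J/2\ge Jk\).
\end{proof}

\section{Controlling escaping sites without a tail bound}\label{sec:transfer}

We place \(K\ge N^3\) blocks at each of \(K\) scales. A given displacement is negligible or enormous at all but a few of these scales, and an enormous displacement leaves a trace in the type. Constants may now depend on \(\nu\).

\subsection{Rings of blocks and the centres}

Choose an integer \(\ell=\Theta(N\log N)\) such that a square of side \(\ell\) holds a block with margin \(100\), and put \(W=2\ell\lceil\sqrt K\rceil\). Ring \(0\) is the square \(\|x\|_\infty\le W\). For \(1\le j\le K+1\), ring \(j\) is the set \(2^{j-1}W<\|x\|_\infty\le2^jW\). The \emph{unit} of ring \(j\) is \(2^j\). In each of the rings \(1,\ldots,K\), place \(K\) such squares side by side, scaled by the unit, with their blocks.

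Tile every ring by squares of side \(\omega\) units, where \(1/\omega\) is a large integer constant. Put one \emph{filler} site in each tile that misses all closed cell disks. Choose the fillers successively, off all lines through two and all circles through three earlier sites. A line or circle contains at most \(2k\) points of a \(k\times k\) grid, so a grid of polynomial size in the tile always offers a choice.

Call the resulting sites \(P_1,\ldots,P_n\). Each ring has \(\Theta(W^2)\) sites and \(O(1)\) sites per square unit. Measured in units, their coordinates have \(O(\log n)\) bits. Thus \(n=\Theta(K^2\ell^2)\). Sites in ring \(K+1\) are \emph{outer} and the others are \emph{inner}.

\begin{lemma}\label{lem:base}
For small enough \(\omega\), every empty open disk with an inner site on its boundary has radius at most ten units of that site's ring. Inner sites are not on the hull. Every cell is a Delaunay face, and every other face at an inner site is a triangle.
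\end{lemma}

\begin{proof}
Let an open disk \(D\) have three cell sites on its boundary, and suppose that the closed cell disks cover it. Near one of these sites, their union consists of one disk or two externally tangent disks. Hence \(D\) is internally tangent to one cell disk and contained in it. A second site on \(\partial D\) forces the two disks to agree.

Up to translation and the choice of unit, there are finitely many arrangements of cells within any bounded distance. We can therefore choose \(\omega\) so that each disk of radius at most ten through three cell sites, other than a cell disk, contains a square of side \(4\omega\) missing all cell disks. Every disk of radius ten also contains such a square, since it meets at most one horizontal and one vertical row of cells. Adjacent rings have units in ratio two, so such a square contains a whole tile and hence a filler. The claims follow from this and from the choice of the fillers.
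\end{proof}

Choose an integer constant \(a\) so that moves of at most \(n^{-a}\) units have two properties. They preserve the signs of all nonzero orientation and incircle determinants among sites within \(100\) units of each other. They also move the circle through any three vertices of a face at an inner site by less than one unit. The bound on the coordinates makes this possible.

For a large integer constant \(R\), chosen last, put
\[
 S=2Rn^a,\qquad\tau=\frac1{RK},\qquad\mu_i=SP_i+d_i+\zeta_i.
\]
The offsets \(d_i\) have two parts. Site \(2\) of each field cell moves inward along its radius by \(\bar\theta_q\). In the \(b\)th block of each ring, one private site of every cell, chosen invariantly under translation, also moves inward by \(b\tau\). Finally, grid choices with \(\|\zeta_i\|\le\tau/n\) make the centres generic. The construction takes time polynomial in \(K\).

A site of ring \(j\) is \emph{near} if \(\|Z_i\|\le2^jR\), \emph{far} if \(\|Z_i\|>10\cdot2^jSW\), and \emph{medium} otherwise. For a near site, \(X_i/S\) lies within \(n^{-a}\) units of \(P_i\). A site fails to be near with probability at most \(\beta=\nu(\|z\|>R)\). Let \(\beta_i\) be its probability of being medium. A fixed displacement is medium for only \(O(\log n)\) values of \(j\), so
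\begin{equation}\label{eq:medium}
 \sum_i\beta_i=O(W^2\log n).
\end{equation}

For a cell \(q\) in ring \(j\), with base sites \(P\), define
\[
 \Gamma_q=2^jS\,g_q\Bigl(\frac{SP+d+Z}{2^jS}\Bigr).
\]
Let \(\xi_q=1\) if \(\Gamma_q\ge0\), and \(\xi_q=-1\) otherwise. As \(R\to\infty\) with \(Z\) fixed, \(\Gamma_q\) tends to \(dg_q(Z)+\bar\theta_q\), uniformly over all instances and blocks. By \eqref{eq:shape}, for large \(R\), conditioning all sites to be near makes the blocks independent test models. Write \(\Prob'\) for this conditioned law and \(\Pi\) for the joint law of all signs under it. Inequality \eqref{eq:forget} holds for this product too.

The signs \(\xi_q\) ignore the shifts \(\zeta_i\), which would destroy translation invariance. On near displacements, the gradient of \(\Gamma_q\) is \(dg_q+o(1)\). Hence there is a constant \(c_1>0\) such that the shifts change \(\Gamma_q\) by less than \(c_1\tau\), whereas each step in \(b\) changes it by at least \(3c_1\tau\), always in the same direction. Call \(q\) \emph{tied} if \(|\Gamma_q|\le c_1\tau\), and let \(\vartheta_q\) be the probability of this under \(\Prob'\). Four given displacements tie at most one of the \(K\) corresponding cells of a ring. Therefore
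\begin{equation}\label{eq:ties}
 \sum_q\vartheta_q\le Km=O(W^2).
\end{equation}

\subsection{A type nearly determines the escaping sites}

For any type \(T\), put \(s_q(T)=1\) if \(T\) contains the diagonal of \(q\) selected by a positive test, and \(s_q(T)=-1\) otherwise. Let \(A\) be the probability that all sites are near. It may be extremely small, but it appears in both of the following bounds.

\begin{proposition}\label{prop:transfer}
For a sufficiently large constant \(R\), there is \(E=O(W^2\log n)\) such that
\[
 p(T)\le Ae^{E}\,\Pi(s(T))\quad\text{for every type }T,\qquad p_*\ge Ae^{-E}\max\Pi.
\]
\end{proposition}

\begin{proof}
The constants \(C\) below do not depend on \(R\).

\emph{Local damage.} Let \(U\) be the set of sites that are not near. An inner site \(i\) of ring \(j\) is \emph{disturbed} if \(P_k\) or \(X_k/S\) lies within \(50\cdot2^j\) of \(P_i\) for some \(k\in U\). At most \(C|U|\) sites are disturbed. At an undisturbed inner site, Lemma~\ref{lem:base} and the choice of \(a\) preserve all incident base faces, with each cell split by one diagonal. If that cell is not tied, the diagonal is the one selected by \(\xi_q\).

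\emph{The lower bound.} Condition on all sites being near and on \(\xi=s^*\), where \(s^*\) maximizes \(\Pi\). A tie at \(q\) is independent of all signs except those of \(q\) and its neighbours. By \eqref{eq:forget}, its conditional probability is at most \(81\vartheta_q\). By \eqref{eq:ties}, there are only \(O(W^2)\) ties with conditional probability at least \(1/2\). The type is then determined by the cells whose diagonals differ from \(s^*\) and by the \(O(W^2)\) triangles with three outer vertices. This leaves \(n^{O(W^2)}\) types, and one of them has the required probability.

\emph{Fixing the escapes.} Now fix \(T\). Condition on \(U\) and on the displacements of its sites. If \(\DT(X)=T\), then all cells outside a now fixed set of at most \(C|U|\) cells are tied or have sign \(s_q(T)\). These cells have only near sites, so we may bound this event under \(\Prob'\).

Take a maximal set \(Q\) of pairwise nonadjacent tied cells. Its ties are independent of one another and of the signs at distance at least two from \(Q\). The cells at that distance are not tied. By \eqref{eq:forget} and \eqref{eq:ties}, the conditional probability of \(T\) is at most
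\begin{equation}\label{eq:conditional}
 \sum_Q3^{C|U|+4|Q|}\,\Pi(s(T))\prod_{q\in Q}\vartheta_q\le3^{C|U|}e^{O(W^2)}\,\Pi(s(T)).
\end{equation}

\emph{Counting the escapes.} Form a graph \(\mathcal G\) by joining each inner site to the other vertices of its base faces. Its degrees are bounded. Call a site \emph{regular} if it is inner, it is an interior vertex of \(T\), and its neighbours in \(T\) are neighbours in \(\mathcal G\). The set \(B\) of irregular sites depends only on \(T\). Undisturbed inner sites are regular, so \(\DT(X)=T\) implies \(|B|\le C|U|+O(W^2)\).

Let \(U'\subseteq U\) be the set of medium sites. We claim that \(\DT(X)=T\) forces every component of \(\mathcal G[U]\) to meet \(B\cup U'\). Otherwise some component consists of regular far sites. Let \(j\) be its largest ring index, and choose its site \(i\) with \(\|X_i\|\) largest. Since the component contains a far site of ring \(j\), we have \(\|X_i\|>8\cdot2^jSW\). Each neighbour of \(i\) in \(T\) either belongs to the component or is a near site in a ring of index at most \(j+1\). In the second case its position has norm below \(3\cdot2^jSW\). Thus no neighbour has larger norm than \(X_i\). This is impossible, because an interior vertex lies in the interior of the convex hull of its neighbours.

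Given \(T\) and \(U'\), we can therefore discover \(U\) by testing the sites of \(B\cup U'\) for membership, and then the neighbours of every member found. If \(|U|=u\), this takes at most \(Cu+O(W^2)\) tests. So at most \(2^{Cu+O(W^2)}\) sets \(U\) of size \(u\) are possible.

\emph{Summation.} For \(\beta\le1/2\), a given pair \((U,U')\) has probability at most \(A\,2^u\beta^{u-|U'|}\prod_{i\in U'}\beta_i\). Combining this with \eqref{eq:conditional} and enlarging \(C\) gives
\[
 p(T)\le Ae^{O(W^2)}\,\Pi(s(T))\sum_{U'}\prod_{i\in U'}(C\beta_i)\sum_{k\ge0}(C\beta)^k.
\]
Choose \(R\) so that \(C\beta\le1/2\). The sums are then at most \(2\exp(C\sum_i\beta_i)\), and \eqref{eq:medium} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a query returns \(T\) with \(p(T)\ge2^{-\delta n}p_*\). Proposition~\ref{prop:transfer} gives
\[
 \log\max\Pi-\log\Pi(s(T))\le\delta n+2E.
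\]
Decode all \(K^2\) blocks by Lemma~\ref{lem:decode}, and let \(\widehat\alpha\) be the largest size obtained. The left side is at least \(JK^2(\alpha(G')-\widehat\alpha)\). Since \(K\ge N^3\),
\[
 0\le\alpha(G')-\widehat\alpha=O\Bigl(\delta\ell^2+\frac{\ell^2\log n}K\Bigr)=O(\delta N^2\log^2N)+o(1).
\]
Lemma~\ref{lem:lattice} turns \(\widehat\alpha\) into an estimate of \(\alpha(G)\) with the same error.

For (a), take \(K=N^{\lceil3/\epsilon\rceil}\). Then \(\delta=n^{-\epsilon}\le N^{-3}\), so the error is below one and hence zero. For (b) and (c), we may assume that \(\epsilon\) is rational. Take \(K=2^{\lceil N^{1-\epsilon/3}\rceil}\), so that the construction and a polynomial-time query take time \(2^{o(N)}\). In (b), the inequality \((1-\epsilon/3)(2+\epsilon)>2\) makes the error zero. In (c), the inequality \((1-\epsilon/3)(1+\epsilon)>1\) makes it \(o(N)\).
\end{proof}

\section{How good is a single draw?}

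Crowded centres make all types improbable, because their labels can be permuted at little cost. Up to a singly exponential factor, these permutations also account for all the variation in a sample.

\begin{theorem}\label{thm:sample}
Suppose that \(\nu\) has a density \(\rho(z)\le C(1+\|z\|)^{-2-\epsilon}\) for some \(C,\epsilon>0\). Then, uniformly over all centres,
\[
 \E\log\frac{p_*}{p(\DT(X))}=O(n).
\]
In particular, one draw achieves the factor \(2^{-O(n)}\) with probability at least \(9/10\).
\end{theorem}

We identify each unit square of the integer grid with its lower left corner.

\begin{lemma}\label{lem:count}
Assign \(n\) labels to unit squares, with \(k_b\) labels in square \(b\). The generic configurations that respect this assignment have at most \(2^{O(n)}\prod_bk_b!\) types.
\end{lemma}

\begin{proof}
Colour each site by its square. A coloured triangulation has at most \(\prod_bk_b!\) labellings, so it suffices to count coloured triangulations up to isomorphism. Enclose each configuration in a generic triangle of three guards with colours of their own. Place them so far away that all original triangles survive and every site is closer to all other sites than to a guard. Let \(f(n)\) be the largest number of such guarded coloured triangulations for a multiset of at most \(n\) colours.

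For \(n\ge2\), planarity gives an independent set of at least \(n/6\) nonguard sites. Deleting them retriangulates their stars and changes nothing else. To undo this, specify the surviving multiset of colours and its coloured triangulation. Then specify the edges to erase, the resulting faces that receive a vertex, and the edge from each restored vertex to its nearest neighbour. There are \(2^{O(n)}f(\lfloor5n/6\rfloor)\) choices in total.

It remains to colour a restored vertex. Its nearest neighbour survived and has a known colour \(b\). Its own colour \(a\) satisfies
\[
 \|a-b\|\le\|a-a'\|+2\sqrt2\quad\text{for every other occupied square }a'.
\]
Suppose that two such candidates \(a,a'\) lie in a cone of angle \(\pi/6\) at \(b\), at distances \(r\ge r'\). Then \(\|a-a'\|\le r-r'+\pi r'/6\), which forces \(r'<6\). Thus there are only \(O(1)\) candidates. We obtain \(f(n)\le2^{O(n)}f(\lfloor5n/6\rfloor)\), and so \(f(n)=2^{O(n)}\).
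\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
\emph{The mode.} Let \(a_i\) be the square of \(\mu_i\), and let \(k_a\) count the centres in square \(a\). We have \(\rho(x-\mu_i)=O(\bar\rho(x-a_i))\), where \(\bar\rho\) is the probability density proportional to \((1+\|z\|)^{-2-\epsilon}\). For sites with densities \(\bar\rho(x-a_i)\), permuting labels within each square preserves probabilities. A type has at most \(2n\) automorphisms, because the image of one directed hull edge determines the rest, as in~\cite[Proposition 2]{castro}. Hence
\begin{equation}\label{eq:mode}
 \log p_*\le O(n)-\sum_a\log k_a!.
\end{equation}

\emph{The entropy.} Write \(\mathsf H\) for Shannon entropy. Let \(b_i\) be the square of \(X_i\), with multiplicities \(k'_b\), and put \(o_i=b_i-a_i\). Take probabilities \(w(o)\) on \(\Z^2\) proportional to \((1+\|o\|)^{-3}\), and put \(V=-\sum_i\log w(o_i)\). The density bound gives \(\mathsf H(o_1,\ldots,o_n)\le\E V=O(n)\).

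For a fixed realization and a uniformly random label \(i\), we have \(\mathsf H(a_i)\le\mathsf H(b_i)+\mathsf H(o_i)\le\mathsf H(b_i)+V/n\). Equivalently,
\[
 \sum_bk'_b\log k'_b\le\sum_ak_a\log k_a+V.
\]
Condition on the offsets, apply Lemma~\ref{lem:count}, and use \(k\log k-k\le\log k!\le k\log k\). This gives \(\mathsf H(\DT(X))\le\sum_a\log k_a!+O(n)\). Adding \eqref{eq:mode} proves the bound on the expectation. The logarithm in the theorem is nonnegative, so Markov's inequality gives the last claim.
\end{proof}

For Gaussian noise, a type can be drawn within total variation \(1/100\) in polynomial bit time~\cite[Lemma 22]{castro}. Thus randomized polynomial time achieves \(2^{-O(n)}\). By Theorem~\ref{thm:main}, it cannot achieve \(2^{-n/(\log n)^{1+\epsilon}}\) if Gap-ETH holds for randomized algorithms.

\section{A density for which a linear exponent is NP-hard}

Rare long displacements can connect distant parts of an instance without regard to planarity. We design a law that does this.

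\begin{theorem}\label{thm:linear}
There are a fixed density \(\rho(z)=O((1+\|z\|)^{-3})\) and a constant \(c_0>0\) for which achieving the factor \(2^{-c_0n}\) on rational generic centres is NP-hard.
\end{theorem}

\begin{proof}
\emph{Formulas.} Start from gap satisfiability with five occurrences per variable~\cite{feige}. Replace each variable by five copies joined in a cycle of implications, and negate copies where necessary. Every variable now occurs twice positively and once negatively. With \(N\) the larger of the numbers of variables and clauses, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least \(\gamma N\) clauses, for a constant \(\gamma>0\).

\emph{The law.} Put \(a_i=100(i,i^2)\) and \(u_N=2^{N^2}\). For \(N\ge N_0\), \(1\le x\le N<c\le2N\) and \(\iota\in\{-1,0,1\}\), put \(o_{c\iota}=(\iota,c/(10N))\). Call \(u_N(a_c-a_x-o_{c\iota})\) a \emph{jump of level \(N\)} and give it probability \(u_N^{-4}\). Let \(\beta\) be the total over all levels, which tends to zero as \(N_0\) grows. With probability \(1-\beta\) there is no jump. Add an independent vector uniform on the unit disk. The resulting density has the required decay.

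\emph{The instance.} We measure lengths in units of \(u_N\). Number the variables \(x\) in \([1,N]\) and the clauses \(c\) in \((N,2N]\). Give \(x\) two unit disks centred at \(a_x\pm(1/2,0)\), and give \(c\) a disk of radius \(1/(100N)\) centred at \(a_c\). With \(k=N^3\), replace each disk of radius \(r\) by the \emph{family} of its translates by \((jr/(10k),0)\), \(1\le j\le k\).

For each occurrence of \(x\) in \(c\), put a \emph{token} site at \(a_x+o_{c\iota}\). Use \(\iota=0\) for the negative occurrence and \(\iota=\pm1\) for the two positive ones. The negative token lies in all disks of both families of \(x\). Each positive token lies in all disks of one family and outside the other family.

On each circle put a \emph{quadruple} of sites within \(r/(100k)\) of its top point. They lie outside all other disks. Choose them successively, with \(O(\log N)\) bits, off all lines and other circles determined by the tokens, the points \(a_c\) and earlier choices. Then \(n=\Theta(Nk)\). Finally, shifts of at most \(2^{-N}/u_N\) make the centres generic.

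A site with no jump of level at least \(N\) \emph{stays}: it moves by at most \(2^{-N}\). A jump of higher level leaves the whole instance. For \(x\ne c\), the equation \(a_i+a_c-a_x=a_{i'}\) forces \(i=x\) and \(i'=c\). A jump of level \(N\) therefore either takes a token to the point \(a_c\) of its own clause, or lands at least \(1/(20N)\) from every disk. Call a family \emph{pierced} if a token stays in its disks or jumps into them.

Let \(e(T)\) count the quadruples that contain a triangle of \(T\). Such a triangle requires the fourth site to lie outside its circumcircle. Without jumps, the linear part of this test is a symmetric variable with a density, and the shifts and higher terms are negligible. The requirement thus has probability at most \(1/2+4\beta+o(1)\le2/3\). Distinct quadruples are independent, so
\begin{equation}\label{eq:exposed}
 p(T)\le(2/3)^{e(T)}.
\end{equation}

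\emph{Satisfiable formulas.} For each clause, let the token of one true literal jump there, and let no other site jump. This event has probability at least \((1-\beta)^n2^{-4N^3}\), and it pierces every family. No triangle then lies within a quadruple. Every other triangle with a vertex in a quadruple is decided by nonzero determinants of magnitude \(N^{-O(1)}\), whose signs persist. The triangles on three tokens allow \(N^{O(N)}\) possibilities. Hence \(p_*\ge(1-\beta)^n2^{-o(n)}\). For small enough \(\beta\) and \(c_0\), inequality \eqref{eq:exposed} shows that every type achieving \(2^{-c_0n}\) has \(e(T)\le\gamma Nk/6\).

\emph{Unsatisfiable formulas.} Given a realization, set \(x\) true exactly when its negative token stays. If both families of \(x\) are pierced, every token that left \(x\) is a true literal. Each violated clause can therefore be charged to its own unpierced family or to an unpierced family of one of its variables. At least \(\gamma N/3\) families are unpierced. Each of their quadruples whose four sites stay contains a Delaunay triangle.

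Thus \(e(\DT(X))\le\gamma Nk/6\) requires at least \(\gamma Nk/6\) jumps of level at least \(N\). This has probability at most \(2^nu_N^{-\gamma Nk/6}=2^{-\Omega(N^2n)}\). There are only \(n^{O(n)}\) types, so this is below \(2^{-c_0n}p_*\). Every qualifying type therefore has \(e(T)>\gamma Nk/6\), and one query decides the gap problem.
\end{proof}

\section{Conclusion}

Hardness of the most likely Delaunay triangulation needs no symmetry, density bound or tail condition. It holds for every atomless law and for every law with sufficiently small atoms (Theorem~\ref{thm:main}). Our cells rely on two independent displacements rarely agreeing, so we have not settled the laws with a large atom. Is the problem NP-hard for every law other than a point mass?

For the densities of Theorem~\ref{thm:sample}, sampling achieves \(2^{-O(n)}\), and Theorem~\ref{thm:linear} matches this order for a specially constructed member of the class. For Gaussian noise, a factor \((\log n)^{1+\epsilon}\) still separates the two exponents under Gap-ETH. Can the factor \(2^{-\delta n}\) be achieved there in polynomial time for every fixed \(\delta>0\)?

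\end{document}
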